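\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\vep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\clS}{\overline{\mathcal{S}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\Z}{\mathbb{Z}}
\allowdisplaybreaks

\begin{document}
\title{Asynchronous Slepian-Wolf Coding for Arbitrary Sets of Stationary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an asynchronous Slepian-Wolf (SW) coding system, each encoder observes a block of its own source with an unknown delay. The achievable rate region is known for two encoders and memoryless sources whose distribution lies in a given set. In this paper, we determine the region for any number of encoders, any set of delays, and any set of stationary sources over finite alphabets. When the closure of the set contains only ergodic sources, as it always does in the memoryless case, we express the region by entropy rates and prove the strong converse. Under the same condition, every point of the region is approached by an explicit deterministic code that runs in polynomial time and uses no knowledge of the sources or the delays. We also show that, without this condition, the entropy-rate expression can fail and no such universal code exists.
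\end{abstract}

\begin{IEEEkeywords}
Achievable rate region, asynchronous, Slepian-Wolf coding, stationary source, strong converse, universal coding scheme.
\end{IEEEkeywords}

\section{Introduction}
In the Slepian-Wolf (SW) coding system \cite{SW}, correlated sources are compressed by separate encoders and recovered by one decoder. The classical theorem assumes that all encoders observe the same time interval. However, encoders that cannot communicate may start at different times. Then their blocks overlap only in part, and nobody in the system may know which part. Such a system is called \emph{asynchronous}.

There are several studies of this system for two discrete memoryless sources (DMSs). Willems \cite{Willems} showed that delays cost nothing if the decoder knows them and can wait for further blocks. Oki and Oohama \cite{OO} reached the same conclusion for a single block and bounded unknown delays. Matsuta and Uyematsu \cite{MU} allowed the relative delay to be as large as $\Delta n$, where $n$ is the blocklength, and the probability mass function (PMF) to be an unknown member of a given set. They showed that each of the three SW bounds increases by $\Delta I(X;Y)$, and that the worst PMF must be taken in each bound. Merhav \cite{Merhav} then gave a decoder for random binning that attains the optimal random coding exponent without knowing the PMF or the delay, and outlined an extension to Markov sources. The decoders in \cite{MU,Merhav} search over exponentially many sequences.

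More is known for the synchronous system. Cover \cite{Cover} treated a known ergodic source, and Miyake and Kanaya \cite{MK} a known general source. Kieffer \cite{Kieffer} proved weighted universal coding theorems for families of ergodic sources. Uyematsu \cite{Uye} constructed polynomial-time codes that are universal for DMSs. Bauwens and Zimand \cite{BZ} gave universal polynomial-time encoders that need no source model, but they are randomized and their decoder is not efficient.

In this paper, we keep the criterion of \cite{MU}: the code is deterministic, and its error probability must vanish uniformly over the sources and the delays. We remove the restrictions to two encoders and to memoryless sources. Theorem~\ref{thm:general} gives the achievable rate region, in multi-letter form, for every set of stationary sources and every set of delays. For \emph{uniformly ergodic} sets, which include all sets of DMSs, Theorem~\ref{thm:ergodic} evaluates the region by entropy rates and gives the strong converse. Theorem~\ref{thm:code} shows that a polynomial-time code depending only on the rates and the alphabets is optimal for all such sets. Theorem~\ref{thm:counter} shows that the last two results are false for general sets. The main theorem of \cite{MU} is a special case of Theorem~\ref{thm:ergodic}. To our knowledge, the strong converse and the polynomial-time code are new even in that case.

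The direct part in \cite{MU} approximates the set of PMFs by polynomially many types, a step that is not available for stationary sources. We instead use the time shift as a substitute for randomness, in the spirit of Ahlswede's elimination technique \cite{Ahlswede}. Our explicit code is a concatenated code \cite{Forney} whose inner map varies with the position, as in Justesen's construction \cite{Justesen}; see also \cite{Uye,Cheraghchi}. It folds each block into an array, so that delays proportional to $n$ become visible in short pieces. Candidates produced by wrong delays are discarded with the expanders of Guruswami, Umans, and Vadhan \cite{GUV}. Fingerprints of this kind were developed in \cite{BZ}.

This paper is organized as follows. Section~\ref{sec:pre} defines the system, and Section~\ref{sec:region} states the results. Sections~\ref{sec:converse} and~\ref{sec:direct} contain the converse part and the direct part. Section~\ref{sec:code} constructs the universal code. Section~\ref{sec:counter} gives the counterexample, and Section~\ref{sec:conclusion} concludes the paper.

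\section{Preliminaries}\label{sec:pre}
In this section, we fix the notation and define the coding system.

Logarithms are to the base 2, and $[s,t)$ denotes an interval of integers. The encoders are indexed by $[m]=\{1,\dots,m\}$. The letter $A$ always denotes a nonempty subset of $[m]$, and $A^c=[m]\setminus A$. For a rate vector $R\in[0,\infty)^m$ and $B\subseteq[m]$, we write $R_B=\sum_{i\in B}R_i$. Since a finite alphabet can always be enlarged, we take every alphabet to be $\cX=\{0,1\}^a$.

A \emph{source} is the law $P$ of a stationary process $(X_{1,t},\dots,X_{m,t})_{t\in\Z}$ with values in $\cX^m$. We write $X_B(I)=(X_{i,t})_{i\in B,t\in I}$ and $X_B^t=X_B([0,t))$. The entropy rates and mutual information rates are
\[
\sH_P(B)=\lim_{t\to\infty}\tfrac1tH(X_B^t),\quad
\sH_P(B|C)=\sH_P(B\cup C)-\sH_P(C),\quad
\sI_P(B;C)=\sH_P(B)-\sH_P(B|C).
\]
The sources form a compact metrizable space under convergence of finite-dimensional distributions. We denote the closure of a set $\cS$ of sources by $\clS$.

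For a blocklength $n$ and a delay vector $d\in\Z^m$, encoder $i$ observes $Z_i=X_i([d_i,d_i+n))$. We denote the PMF of $Z=(Z_1,\dots,Z_m)$ by $P_{n,d}$. A \emph{code} consists of encoders $f_i:\cX^n\to\{1,\dots,M_i\}$ and a decoder that maps $(f_1(Z_1),\dots,f_m(Z_m))$ to an estimate of $Z$. We write $M_A=\prod_{i\in A}M_i$.

Let $\cS$ be a nonempty set of sources, and let $\cD=\{\cD_n\}$ be a sequence of nonempty subsets of $\Z^m$. For a sequence of codes, $\vep_n(\cS,\cD)$ denotes the supremum of the error probability of the $n$th code over $P\in\cS$ and $d\in\cD_n$.

\begin{defn}[Achievable rate region]
A sequence of codes has \emph{rates at most $R$} if $\limsup_n\frac1n\log M_i\le R_i$ for all $i$. A vector $R$ is \emph{achievable} if some such sequence satisfies $\vep_n(\cS,\cD)\to0$. The set of achievable vectors is denoted by $\cR_{\cD}(\cS)$.
\end{defn}

\begin{defn}[Uniform ergodicity]
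A set $\cS$ is \emph{uniformly ergodic} if every source in $\clS$ is ergodic.
\end{defn}

A single ergodic source and any set of DMSs are uniformly ergodic. So is any set of Markov or hidden Markov sources on a fixed finite state space whose transition probabilities are bounded away from zero.

For a set $T$ of $m$-tuples, an \emph{$A$-fiber} of $T$ is the set of all $z\in T$ with a prescribed value of $z_{A^c}$. We will use the following elementary facts.
\begin{itemize}
\item[(F1)] The set of correctly decoded $z$ has $A$-fibers of size at most $M_A$.
\item[(F2)] For a conditional PMF $Q$, the set $\{z:-\log Q(z_A|z_{A^c})\le b\}$ has $A$-fibers of size at most $2^b$.
\item[(F3)] The error probability is continuous in $P$, so $\vep_n(\cS,\cD)=\vep_n(\clS,\cD)$.
\item[(F4)] Suppose that for every $\gamma>0$ some sequence of codes has rates at most $(R_i+\gamma)_i$ and $\limsup_n\vep_n(\cS,\cD)\le\gamma$. Then $R$ is achievable, by the diagonal argument.
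\end{itemize}

\section{Achievable Rate Region}\label{sec:region}
In this section, we state the results and derive closed forms of the region.

For $\lambda\ge1$, let $\cM_n(\lambda)$ be the set of PMFs $\mu$ such that $\mu\le\lambda\nu$ pointwise for some $\nu$ in the convex hull of $\{P_{n,d}:P\in\cS,\ d\in\cD_n\}$. For example, conditioning such a $\nu$ on an event of probability at least $1/\lambda$ gives a member of $\cM_n(\lambda)$. The first theorem needs no assumption on $\cS$ or $\cD$.

\begin{thm}\label{thm:general}
For any set $\cS$ of sources and any $\cD$,
\[
\cR_\cD(\cS)=\Big\{R:\ R_A\ge\sup_{\lambda\ge1}\ \limsup_{n\to\infty}\ \sup_{\mu\in\cM_n(\lambda)}\frac1nH_\mu(Z_A|Z_{A^c})\ \ \forall A\Big\}.
\]
\end{thm}

To evaluate the region, let $V_{n,d}(t)=\{i:d_i\le t<d_i+n\}$ be the set of encoders that observe time $t$, and define
\begin{equation}\label{eq:h}
h_A(P,n,d)=\frac1n\sum_{t\in\Z}\sH_P\big(V_{n,d}(t)\cap A\,\big|\,V_{n,d}(t)\setminus A\big).
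\end{equation}

\begin{thm}\label{thm:ergodic}
Let $\cS$ be uniformly ergodic, and let $\cD$ be arbitrary. Then $R\in\cR_\cD(\cS)$ if and only if
\begin{equation}\label{eq:region}
R_A\ge\sup_{P\in\clS}\ \limsup_{n\to\infty}\ \sup_{d\in\cD_n}h_A(P,n,d)\quad\forall A.
\end{equation}
If \eqref{eq:region} fails, every sequence of codes with rates at most $R$ satisfies $\limsup_n\vep_n(\cS,\cD)=1$.
\end{thm}

The next theorem shows that a single efficient code serves all these sets and delays.

\begin{thm}\label{thm:code}
Let $R\in[0,\infty)^m$ and $\gamma>0$ be rational. There is a sequence of codes, depending only on $(m,a,R,\gamma)$, with the following properties.
\begin{enumerate}
\item It has rates at most $(R_i+\gamma)_i$.
\item The encoders and the decoder, including their construction, are deterministic algorithms with running times $n^{O(1)}$ and $n^{O(m)}$, respectively. The constants in the exponents are absolute.
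\item $\vep_n(\cS,\cD)\to0$ for every uniformly ergodic $\cS$ and every $\cD$ that satisfy \eqref{eq:region}.
\end{enumerate}
\end{thm}

In particular, for each ergodic source $P$, the error probability of this code vanishes uniformly over all delays with $h_A(P,n,d)\le R_A$ for all $A$. The hypothesis of Theorems~\ref{thm:ergodic} and~\ref{thm:code} cannot be dropped, even when the delay is known.

\begin{thm}\label{thm:counter}
Let $m=2$, $a=3$, and $\cD_n=\{(0,\lfloor n/2\rfloor)\}$. There is a set $\cS$ of ergodic sources with the following properties.
\begin{enumerate}
\item Every $R\in\cR_\cD(\cS)$ has $R_1\ge3/2$, although the right-hand side of \eqref{eq:region} is at most $1$ for $A=\{1\}$. The latter remains true if the ergodic components of the members of $\clS$ are included in the supremum.
\item For every sequence of codes with $\limsup_n\frac1n\log M_1<3/2$, there is $\cS'\subseteq\cS$ such that $(1,3)\in\cR_\cD(\cS')$ and $\liminf_n\vep_n(\cS',\cD)>0$.
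\end{enumerate}
\end{thm}

Theorem~\ref{thm:ergodic} has the following corollaries.

\begin{cor}\label{cor:two}
Let $m=2$, let $\cS$ be uniformly ergodic, and put $\Delta=\limsup_n\sup_{d\in\cD_n}\min\{1,|d_1-d_2|/n\}$. Then
\[
\cR_\cD(\cS)=\Big\{R:\ R_A\ge\sup_{P\in\clS}\big(\sH_P(A|A^c)+\Delta\,\sI_P(\{1\};\{2\})\big)\ \ \forall A\Big\}.
\]
\end{cor}
\begin{IEEEproof}
Put $\delta=\min\{1,|d_1-d_2|/n\}$. The set $V_{n,d}(t)$ equals $\{1\}$, $\{2\}$, and $\{1,2\}$ for $\delta n$, $\delta n$, and $(1-\delta)n$ values of $t$, respectively. Hence $h_A(P,n,d)=\sH_P(A|A^c)+\delta\,\sI_P(\{1\};\{2\})$.
\end{IEEEproof}

For DMSs, the entropies are continuous in the PMF, so $\clS$ may be replaced by $\cS$. This is \cite[Theorem 1]{MU}. With more encoders, the worst case for each bound splits the encoders into two synchronous groups.

\begin{cor}
Let $\cS$ be uniformly ergodic. Let $\cD_n=\{d:|d_i-d_j|\le b_n\ \forall i,j\}$ for integers $0\le b_n\le n$, and put $\Delta=\limsup_nb_n/n$. Then $R\in\cR_\cD(\cS)$ if and only if, for all $A$,
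\[
R_A\ge\sup_{P\in\clS}\Big(\sH_P(A|A^c)+\Delta\max_{B\subseteq[m]}\big[\sI_P(B;B^c)-\sI_P(B\setminus A;B^c\setminus A)\big]\Big).
\]
\end{cor}
\begin{IEEEproof}
Put $\phi(B)=\sH_P(B)-\sH_P(B\setminus A)$, and translate $d$ so that $0\le d_i\le b_n$. For $t\in[0,b_n)$, the sets $B_t=V_{n,d}(t)$ and $V_{n,d}(t+n)$ are complementary. For $t\in[b_n,n)$, we have $V_{n,d}(t)=[m]$. Thus
\[
h_A(P,n,d)=\phi([m])+\frac1n\sum_{t=0}^{b_n-1}\big(\phi(B_t)+\phi(B_t^c)-\phi([m])\big).
\]
Each summand is the bracket in the statement with $B=B_t$. Taking $d_i=0$ on $B$ and $d_i=b_n$ on $B^c$ makes every $B_t$ equal to $B$. Since the maximum over $B$ is nonnegative, the claim follows.
\end{IEEEproof}

\section{Converse Part}\label{sec:converse}
In this section, we prove the converse parts of Theorems~\ref{thm:general} and~\ref{thm:ergodic}.

\begin{IEEEproof}[Proof of the converse part of Theorem~\ref{thm:general}]
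Under any $\mu\in\cM_n(\lambda)$, the error probability is at most $\lambda\vep_n(\cS,\cD)$. Conditioning on whether an error occurs and using (F1), we obtain Fano's inequality in the form
\begin{equation}\label{eq:fano}
H_\mu(Z_A|Z_{A^c})\le\log M_A+1+\lambda\,\vep_n(\cS,\cD)\,amn.
\end{equation}
Take the supremum over $\mu$, divide by $n$, and let $n\to\infty$.
\end{IEEEproof}

For the strong converse, we need two lemmas. A \emph{cell} of $(n,d)$ is a maximal interval on which $V_{n,d}$ is constant and nonempty. There are fewer than $2m$ cells $I_c$, each of length at most $n$. We denote the value of $V_{n,d}$ on $I_c$ by $V_c$. The first lemma extends \cite[Lemma 1]{MU} to sources with memory.

\begin{lem}\label{lem:entropy}
For every source $P$, we have $H(Z_A|Z_{A^c})=nh_A(P,n,d)+o(n)$ uniformly in $d\in\Z^m$.
\end{lem}
\begin{IEEEproof}
By the chain rule and stationarity, $H(X_B(I))\ge|I|\,\sH_P(B)$ for every finite $I\subset\Z$. Put $e_n=\max_B\max_{t\le n}(H(X_B^t)-t\sH_P(B))$, so that $e_n=o(n)$. For $B\subseteq[m]$, the vector $Z_B$ consists of the blocks $X_{V_c\cap B}(I_c)$. Hence
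\[
0\le\sum_cH(X_{V_c\cap B}(I_c))-H(Z_B)\le\sum_cH(X_{[m]}(I_c))-H\Big(X_{[m]}\big(\textstyle\bigcup_cI_c\big)\Big)\le2me_n,
\]
where the second inequality is the data processing inequality for the divergence between a joint law and the product of its marginals. It follows that $|H(Z_B)-\sum_c|I_c|\,\sH_P(V_c\cap B)|\le2me_n$. Subtract the case $B=A^c$ from the case $B=[m]$.
\end{IEEEproof}

The second lemma provides a universal conditional code length. Its proof is given in Appendix~\ref{app:length}.

\begin{lem}\label{lem:length}
For disjoint $B,C\subseteq[m]$, there is a function $\ell(u|v)$ of strings $u\in(\cX^B)^t$ and $v\in(\cX^C)^t$, $t\ge1$, with the following properties.
\begin{enumerate}
\item $2^{-\ell(\cdot|v)}$ is a PMF whose values are rational and computable.
\item For every uniformly ergodic $\cS$ and $\beta>0$, there are a finite set $\cF\subseteq\clS$ and a map $P\mapsto P^\circ$ from $\cS$ to $\cF$ such that, for all $B$ and $C$,
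\[
\lim_{k\to\infty}\ \sup_{P\in\cS}\ \max_{1\le t\le k}P\big\{\ell(X_B^t|X_C^t)>t\,\sH_{P^\circ}(B|C)+\beta k\big\}=0.
\]
\end{enumerate}
\end{lem}

\begin{IEEEproof}[Proof of the converse part of Theorem~\ref{thm:ergodic}]
Suppose that \eqref{eq:region} fails and that the codes have rates at most $R$. Then there are $A$, an ergodic $P\in\clS$, and $\gamma>0$ such that, for infinitely many $n$, some $d\in\cD_n$ satisfies $\log M_A\le n(h-\gamma)$, where $h=h_A(P,n,d)$. We consider only these $n$ and $d$.

Fix $\beta>0$, and let $T$ be the set of values of $Z$ for which
\[
\sum_c\ell\big(X_{V_c\cap A}(I_c)\,\big|\,X_{V_c\setminus A}(I_c)\big)\le n(h+2m\beta).
\]
By (F2), the $A$-fibers of $T$ have size at most $2^{n(h+2m\beta)}$. By Lemma~\ref{lem:length} for the set $\{P\}$ with $k=n$, we have $P_{n,d}(T)\to1$.

Let $p_n$ be the probability of correct decoding under $P_{n,d}$. We condition on which of three events occurs: $Z$ is decoded correctly; it is not, and $Z\in T$; it is not, and $Z\notin T$. Lemma~\ref{lem:entropy} and (F1) give
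\[
nh-o(n)\le H(Z_A|Z_{A^c})\le\log3+p_n\,n(h-\gamma)+(1-p_n)\,n(h+2m\beta)+o(n).
\]
Thus $p_n\gamma\le2m\beta+o(1)$. Since $\beta$ is arbitrary, $p_n\to0$. By (F3), $\limsup_n\vep_n(\cS,\cD)=1$.
\end{IEEEproof}

\section{Direct Part}\label{sec:direct}
In this section, we prove the direct part of Theorem~\ref{thm:general}. The key lemma gives one deterministic code that works for all stationary sources and all delays at once.

\begin{lem}\label{lem:binning}
Let $0<\gamma\le1$. There is a constant $c=c(m,a,\gamma)$ such that the following holds for $n\ge c$ and any $R$. If all $A$-fibers of $T\subseteq(\cX^n)^m$ have size at most $2^{n(R_A+\gamma)}$ for every $A$, then there is a code with $M_i\le2\lceil2^{n(R_i+2\gamma)}\rceil$ whose error probability is at most $P_{n,d}(T^c)+c/n$ for every source $P$ and every $d\in\Z^m$.
\end{lem}
\begin{IEEEproof}
Put $N=\lfloor\gamma n/a\rfloor$, $s=\lceil(2am+1)/\gamma\rceil+1$, and $M_i'=\lceil2^{n(R_i+2\gamma)}\rceil$. Call a word in $\cX^n$ \emph{special} if it has a period smaller than $N$. There are at most $2^{aN}\le M_i'$ special words, and encoder $i$ gives each of them a codeword of its own. It maps the other words independently and uniformly to $M_i'$ further codewords. The decoder outputs an element of $T$ with the received codewords, if there is one. Call $z\in T$ \emph{bad} if another element of $T$ has the same codewords.

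For $y\in(\cX^{n+N-1})^m$ and $u\in[0,N)$, let $y^{(u)}$ be the restriction of $y$ to the positions $[u,u+n)$. Note that $y_i^{(u)}=y_i^{(u')}$ with $u\ne u'$ forces this word to be special. We claim that, for some choice of the encoders, every $y$ has fewer than $(2m+1)s$ values of $u$ for which $y^{(u)}$ is bad.

Suppose that $y$ has at least $(2m+1)s$ such values. For each of them, choose $z^{(u)}\in T\setminus\{y^{(u)}\}$ with the same codewords, and put $A_u=\{i:z_i^{(u)}\ne y_i^{(u)}\}$. Then
\begin{itemize}
\item[(a)] for $i\in A_u$, neither $y_i^{(u)}$ nor $z_i^{(u)}$ is special.
\end{itemize}
Draw an arc from $u$ to $u'$ if $z_i^{(u)}=y_i^{(u')}$ for some $i\in A_u$. This graph has no loops, and its out-degrees are at most $m$ by (a). Every subgraph therefore has a vertex with at most $2m$ neighbors, and the graph is $(2m+1)$-colorable. Hence there is a set $U$ of $s$ values such that
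\begin{itemize}
\item[(b)] $z_i^{(u)}\ne y_i^{(u')}$ for all $u,u'\in U$ and $i\in A_u$.
\end{itemize}

Now fix any configuration $(y,U,(z^{(u)})_{u\in U})$ satisfying (a) and (b). For each $i$, the words $y_i^{(u)}$ with $u\in U$ and $i\in A_u$ are distinct, and they differ from all the words $z_i^{(u)}$ with $u\in U$ and $i\in A_u$. Conditioning on the codewords of the latter, we see that all the required collisions occur with probability $\prod_{u\in U}\prod_{i\in A_u}1/M_i'$. Given $y^{(u)}$ and $A_u$, there are at most $2^{-\gamma n}\prod_{i\in A_u}M_i'$ choices of $z^{(u)}$. There are at most $2^{2amn}$ choices of $y$ and at most $2^n$ choices of $U$. Thus the probability that some configuration collides is at most
\[
2^{(2am+1)n}\big(2^m2^{-\gamma n}\big)^s\le2^{ms-\gamma n},
\]
which is less than one for large $n$. This proves the claim.

Finally, take $Y_i=X_i([d_i,d_i+n+N-1))$. By stationarity, each $Y^{(u)}$ has the PMF $P_{n,d}$. Averaging over $u$ shows that $Z$ is bad with probability at most $(2m+1)s/N=O(1/n)$.
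\end{IEEEproof}

\begin{rem}
Both stationarity and the order $1/n$ are essential. Let $m=2$ and $d=0$, and consider sources on three letters with $X_{1,t}\ne X_{2,t}$ for all $t$. Their common support has $\{1\}$-fibers of size $2^n$. If $M_1<3^n$, two words $x\ne x'$ share a codeword. As in zero-error coding \cite{Wit}, some word $y$ differs from both at every position, so one of $(x,y)$ and $(x',y)$ is decoded incorrectly. A nonstationary source can emit this pair with probability one. Its periodic repetition with a uniform phase is stationary and emits it with probability at least $1/n$.
\end{rem}

It remains to find the set $T$. We use the minimax duality between entropy and code length (cf.\ \cite{Topsoe}).

\begin{IEEEproof}[Proof of the direct part of Theorem~\ref{thm:general}]
Let $R$ satisfy the inequalities of the theorem. Fix $0<\gamma\le1$, and put $\lambda=2^m/\gamma$ and $b_A=1+\sup_{\mu\in\cM_n(\lambda)}H_\mu(Z_A|Z_{A^c})$. For large $n$, we have $b_A\le n(R_A+\gamma)$.

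Let $Q$ range over the conditional PMFs of $z_A$ given $z_{A^c}$ that are at least half the uniform PMF. These form a compact convex set, and so does the closure of $\cM_n(\lambda)$. The function $E_\mu[-\log Q(Z_A|Z_{A^c})]$ is continuous, linear in $\mu$, and convex in $Q$. For each $\mu$, it is at most $b_A$ when $Q$ is the average of the conditional PMF of $\mu$ and the uniform PMF. By the minimax theorem, a single $Q_A$ satisfies
\begin{equation}\label{eq:minimax}
E_\mu[-\log Q_A(Z_A|Z_{A^c})]\le b_A\quad\forall\mu\in\cM_n(\lambda).
\end{equation}

Put $T_A=\{z:-\log Q_A(z_A|z_{A^c})\le b_A\}$. If $P_{n,d}(T_A^c)\ge1/\lambda$ for some $P\in\cS$ and $d\in\cD_n$, then $P_{n,d}(\,\cdot\,|T_A^c)$ belongs to $\cM_n(\lambda)$ and violates \eqref{eq:minimax}. Hence $T=\bigcap_AT_A$ satisfies $P_{n,d}(T^c)\le\gamma$ for all such $P$ and $d$. By (F2), Lemma~\ref{lem:binning} applies to $T$. It gives codes with rates at most $(R_i+2\gamma)_i$ and $\limsup_n\vep_n(\cS,\cD)\le\gamma$. Now use (F4).
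\end{IEEEproof}

\section{A Universal Coding Scheme}\label{sec:code}
In this section, we prove Theorem~\ref{thm:code}. The direct part of Theorem~\ref{thm:ergodic} then follows by approximating $R$ from above by rational vectors and using (F4). It suffices to construct codes with rates at most $(R_i+2\gamma)_i$.

We use two coding tools, which are proved in Appendix~\ref{app:tools}. Put $\rho(\zeta)=h_{\rm b}(2\zeta)+2\zeta$, where $h_{\rm b}$ is the binary entropy function.

\begin{lem}\label{lem:check}
Let $\zeta\in(0,1/4)$ be rational. To each $x\in\{0,1\}^N$ one can assign a \emph{check} of $(\rho(\zeta)+o(1))N$ bits such that $x$ can be recovered from its check and any word that differs from $x$ in at most $\zeta^2N$ positions. Both operations take time $N^{O(1)}$.
\end{lem}

\begin{lem}\label{lem:tag}
Let $2\le\Lambda\le2^N$ and $0<\epsilon<1$. There are an integer $D=O((N\log\Lambda/\epsilon)^2)$, a map $\Gamma:\{0,1\}^N\times[D]\to[D^2\Lambda^2]$, and a selection rule with the following property. For every set $\cL$ of at most $\Lambda$ words and every $x\in\cL$, the rule returns $x$ from $(\cL,g,\Gamma(x,g))$ for all but at most $2\epsilon D$ values of $g\in[D]$. The map takes time polynomial in $(N,D)$, and the rule takes time polynomial in $(N,D,\Lambda)$.
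\end{lem}

\subsection{Encoders}
Choose a rational $\zeta\in(0,1/4)$ with $2a\rho(\zeta)\le\gamma$, and define the constants
\[
\eta=\frac{\zeta^2}2,\qquad\beta=\frac{\gamma\eta}{4m},\qquad W=\Big\lceil\frac{4R_{[m]}}{\gamma\eta}\Big\rceil+1,\qquad K=\Big\lceil\frac{24am^2}{\beta}\Big\rceil.
\]
Let $k=k(n)$ be an integer that tends to infinity slowly; it is specified in Section~\ref{sec:decoder}. Put $F=2^{\lceil Kk(a+R_{[m]}+\gamma)\rceil}$. Our choice of $k$ will ensure that $kF^{mW}\le\log n$. We assume throughout that $n$ is large.

Encoder $j$ writes its first $KL$ symbols, row by row, into an array with $K$ rows and $L$ columns. Thus the entry in row $r\in[0,K)$ and column $c\in[0,L)$ is $X_{j,d_j+rL+c}$. The array is divided into groups of consecutive columns on four levels:
\begin{itemize}
\item a \emph{piece} consists of $k$ columns;
\item a \emph{window} consists of $W$ pieces;
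\item a \emph{segment} consists of $G=F^{mW}\lceil\log n\rceil^2$ windows;
\item a \emph{strip} consists of $D$ segments.
\end{itemize}
Here $D$ is given by Lemma~\ref{lem:tag} with $N=aKkWG$, $\Lambda=n^m$, and $\epsilon=1/\log n$. The width of a strip is polylogarithmic in $n$. We let $L$ be the largest multiple of this width with $KL\le n$, so that $n-KL$ is also polylogarithmic.

Number the pieces from zero. If the number of a piece of encoder $j$ is $Wu+e$ with $e\in[0,W)$, its \emph{seed} $\sigma$ is the digit in position $(j-1)W+e$ of the base-$F$ expansion of $u$. We regard the seed, and the content $x$ of the piece padded with zeros, as elements of the field $\mathbb F_F$. The \emph{hash} of the piece consists of the first $r_j=\lceil Kk(R_j+\gamma)\rceil$ bits of $\sigma x$. For a uniform seed, two distinct contents have the same hash with probability $2^{-r_j}$.

Encoder $j$ sends the following data:
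\begin{enumerate}
\item the hash of each piece;
\item the check of each segment;
\item the \emph{tag} $\Gamma(x,g)$ of each segment $x$, where $g\in[D]$ is its position in its strip;
\item the check of the whole array, and the last $n-KL$ symbols without coding.
\end{enumerate}
The hashes have rate $R_j+\gamma+o(1)$. The checks have total rate $2a\rho(\zeta)+o(1)$. A tag has $O(\log n)$ bits, while a segment has at least $(\log n)^2$ symbols. Hence the rate is at most $R_j+2\gamma+o(1)$.

\subsection{Decoder}\label{sec:decoder}
We first define typical sets. Let $1\le t\le k$, let $y=(y_1,\dots,y_m)$ with $y_j\in\cX^{K\times t}$, and let $q\in\Z^m$. Place row $r$ of $y_j$ on \emph{line} $q_j+r$. Line $\tau$ then holds one row of each encoder in $V=V_{K,q}(\tau)$. On each nonempty line, evaluate $\ell$ for the rows of $V\cap A$ given the rows of $V\setminus A$, and let $\ell_A^q(y)$ be the sum of these values. Define
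\[
\cT_t=\big\{y:\ \exists q\in\Z^m\ \text{such that}\ \ell_A^q(y)\le K(tR_A+\beta k/2)\ \ \forall A\big\}.
\]
Translating $q$ or deleting empty lines does not change $\ell_A^q$, so only $q\in\{0,\dots,mK\}^m$ need be considered. Moreover, $2^{-\ell_A^q}$ is a conditional PMF of $y_A$ given $y_{A^c}$. By (F2), for large $k$,
\begin{equation}\label{eq:fiber}
\text{every $A$-fiber of $\cT_t$ has size at most }2^{K(tR_A+\beta k)}.
\end{equation}
This bound is trivially true for $A=\emptyset$ as well.

The decoder recovers the array of each encoder $i$ separately. A vector $o\in\Z^m$ with $o_i=0$ is \emph{admissible} for a strip with column set $C'$ if $C'+o_j\subseteq[0,L)$ for all $j$. It represents the hypothesis that column $c$ of encoder $i$ is aligned with column $c+o_j$ of encoder $j$. A strip has at most $n^m$ admissible vectors.

\textbf{Step 1.} Consider a window with column set $C$, and a vector $o$ admissible for its strip. Call a piece of encoder $j$ \emph{inner} if its columns lie in $C+o_j$. All $W$ pieces of encoder $i$ in the window are inner. For each $j$, at most $k$ columns of $C+o_j$ lie outside the inner pieces. Cut $C$ before every column $c$ such that $c+o_j$ is the first column of a piece for some $j$. This divides $C$ into at most $mW$ \emph{slabs}, each of width at most $k$.

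Let $y=(y_1,\dots,y_m)$, where $y_j$ is a possible content of the columns $C+o_j$ of encoder $j$. Call $y$ \emph{typical} if its restriction to each slab lies in $\cT_t$, where $t$ is the width of the slab. The decoder finds the first typical $y$ whose inner pieces have the received hashes, and outputs $y_i$. If there is none, it outputs zeros.

\textbf{Step 2.} For each segment and each admissible $o$, the decoder joins the outputs of Step 1 and corrects the result using the check of the segment. It uses the zero word if the correction fails. The results for all $o$ form a set $\cL$ of at most $n^m$ candidates. The decoder selects one of them using the tag and Lemma~\ref{lem:tag}.

\textbf{Step 3.} The decoder joins the selected segments and corrects the result using the check of the array.

For a given $k$, the hashes and Step 1 are described by finite tables. Indeed, Step 1 depends only on $i$, the residues $o_j\bmod k$, and the seeds and hashes of the inner pieces. These tables are computable by Lemma~\ref{lem:length}. Fix an algorithm that computes them for $k=1,2,\dots$ in turn. Let $k(n)$ be the largest $k$ with $kF^{mW}\le\log n$ whose tables are finished within $\log n$ steps. Then $k(n)\to\infty$, and the claimed running times follow from Lemmas~\ref{lem:check} and~\ref{lem:tag}.

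\subsection{Error Probability}
Let $\cS$ be uniformly ergodic and let \eqref{eq:region} hold. Take $\cF$ and $P\mapsto P^\circ$ from Lemma~\ref{lem:length}, with $\beta/(8m)$ in place of $\beta$. Fix $i$, $P\in\cS$, and $d\in\cD_n$. All $o(1)$ terms below are uniform in $P$, $d$, and the position in the array.

\textbf{First part: the true alignment is typical.} Call a strip \emph{regular} if it has an admissible vector $o$ with $o_j\equiv d_i-d_j\pmod L$ for all $j$. For each $j$, at most one strip wraps around when it is shifted by $d_i-d_j$ modulo $L$. Thus all but at most $m$ strips are regular.

Fix a regular strip and this vector $o$, and define the integers $q_j=(d_j+o_j-d_i)/L$. The entry of encoder $j$ in row $r$ and column $c+o_j$ is $X_{j,\,d_i+c+(q_j+r)L}$. Hence, in any slab, all rows on the same line of $q$ are observations of the same time interval.

The number $KL\,h_A(P^\circ,K,q)$ equals the sum in \eqref{eq:h} for $P^\circ$, with the observation intervals $[d_j,d_j+n)$ replaced by $[d_j+o_j,d_j+o_j+KL)$. Since $|o_j|<L$ and $n-KL\le L$, this replacement changes at most $3mL$ summands, each by at most $am$. As $\cF$ is finite, \eqref{eq:region} gives, for large $n$,
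\[
h_A(P^\circ,K,q)\le\frac n{KL}h_A(P^\circ,n,d)+\frac{3am^2}K\le R_A+\frac\beta4.
\]
Apply Lemma~\ref{lem:length} to each of the at most $mK$ nonempty lines of a slab of width $t$. With probability $1-o(1)$, its true content satisfies
\[
\ell_A^q\le tK\,h_A(P^\circ,K,q)+K\beta k/8\le K(tR_A+\beta k/2)\quad\forall A.
\]
A window has a bounded number of slabs. Therefore its true aligned content is typical with probability $1-o(1)$.

\textbf{Second part: most windows are nearly correct.} We keep the same $o$. Say that a window \emph{fails} if the output of Step 1 has at least $\eta W$ wrong pieces.

Suppose first that the seeds of the inner pieces are independent and uniform, and fix a typical true content $y$. If the window fails, some typical $y'$ has the same hashes as $y$ and differs from it on a set $\cB$ of inner pieces with $|\cB|\ge\eta W$, while agreeing with it on the other inner pieces. Fix $\cB$, and let $n_j$ be the number of its pieces that belong to encoder $j$.

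For a slab, let $B$ be the set of encoders whose piece containing the slab belongs to $\cB$ or is not inner. On this slab, $y'_{B^c}=y_{B^c}$. Encoder $j$ belongs to $B$ on slabs of total width at most $(n_j+1)k$. Multiplying \eqref{eq:fiber} over the slabs, we find that there are at most
\[
2^{Kk\left(\sum_j(n_j+1)R_j+\beta mW\right)}
\]
such $y'$. Each has the same hashes as $y$ with probability $2^{-\sum_jn_jr_j}$. Both $R_{[m]}$ and $\beta mW$ are at most $\gamma\eta W/4$. Hence the probability of failure is at most
\[
\sum_{\cB}2^{-Kk(\gamma|\cB|-R_{[m]}-\beta mW)}\le2^{mW}\,2^{-Kk\gamma\eta W/2}=o(1).
\]

Now consider the actual seeds in the windows $v=0,\dots,G-1$ of a segment. These windows have the same pattern of slabs. By stationarity, their aligned contents have the same distribution. The inner pieces of one encoder are at most $W$ consecutive pieces, so all inner pieces of a window use different digit positions $p\in[0,mW)$. The seed that uses position $p$ is the $p$th digit of $u_p+v$, where the integer $u_p$ does not depend on $v$. Put $u_p=0$ for unused positions.

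The map from $v\bmod F^{mW}$ to this vector of $mW$ digits is a bijection. Indeed, $v\bmod F^p$ and the $p$th digit of $u_p+v$ together determine $v\bmod F^{p+1}$. Since $F^{mW}$ divides $G$, all seed vectors occur equally often in the segment. Thus the average over $v$ of the probability of failure equals the probability of failure with independent uniform seeds, which is $o(1)$.

By Markov's inequality, with probability $1-o(1)$ at most $\eta G$ windows fail. In that case, at most a fraction $2\eta=\zeta^2$ of the bits of the segment are wrong, and the check corrects them. Consequently, each segment of a regular strip belongs to its set $\cL$ with probability $1-o(1)$.

\textbf{Third part: the tags select correctly.} Let $Y_g$ be the $g$th segment of a strip, and let $\cL_g$ be its set of candidates. The set $\cL_g$ does not depend on the tags. The admissible vectors are the same for all $g$, and the seeds repeat from one segment to the next. Hence $(Y_{g+1},\cL_{g+1})$ is obtained by applying the function that defines $(Y_g,\cL_g)$ to the source shifted by $kWG$ time units. By stationarity, all these pairs have the distribution of $(Y_1,\cL_1)$. Lemma~\ref{lem:tag} now gives
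\begin{align*}
&\frac1D\sum_{g=1}^DP\{Y_g\in\cL_g\text{ and the rule does not return }Y_g\}\\
&\quad=E\Big[\mathbf 1\{Y_1\in\cL_1\}\,\frac1D\,\big|\{g:\text{the rule does not return $Y_1$ from }(\cL_1,g,\Gamma(Y_1,g))\}\big|\Big]\le\frac2{\log n}.
\end{align*}

The three parts show that the expected fraction of wrongly selected segments in the array is $o(1)$. By Markov's inequality, this fraction is at most $\zeta^2$ with probability $1-o(1)$, and then Step 3 recovers the array. A union bound over $i$ completes the proof of Theorem~\ref{thm:code}. \hfill\IEEEQEDclosed

\section{Necessity of Uniform Ergodicity}\label{sec:counter}
In this section, we prove Theorem~\ref{thm:counter}. The idea is that a source may change its behavior just where the two blocks begin to overlap.

Label the letters of $\cX$ by $1,\dots,8$, and put
\[
\Sigma_0=\{(1,1),(2,2),(3,3),(4,4)\},\qquad\Sigma_1=\{(5,5),(6,5)\},\qquad\Omega_N=\Sigma_0^N\times\Sigma_1^N.
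\]
For $w\in\Omega_N$, let $P^w$ be the periodic repetition of $w$ with a uniform phase. This source is ergodic and has entropy rate zero. Let $\cS=\{P^w:w\in\Omega_N,\ N\ge1\}$.

Each $\Omega_N$ is finite, and $P^w$ switches between $\Sigma_0$ and $\Sigma_1$ at a given time with probability $1/N$. Hence every $P\in\clS\setminus\cS$ is concentrated on $\Sigma_0^{\Z}\cup\Sigma_1^{\Z}$, and so are its ergodic components. If a source is concentrated on this union and gives mass $p$ to $\Sigma_0^\Z$, then
\[
\lim_nh_{\{1\}}(P,n,d)=\tfrac12\sH_P(\{1\})+\tfrac12\sH_P(\{1\}|\{2\})\le\tfrac12(1+p)+\tfrac12(1-p)=1.
\]
This proves the assertions about the right-hand side of \eqref{eq:region}.

Next, fix $0<\epsilon<1/2$, and draw $w$ uniformly from $\Omega_n$. Condition the phase on a switch from $\Sigma_0$ to $\Sigma_1$ at a time $s$ with $\lfloor n/2\rfloor\le s<\lfloor n/2\rfloor+\epsilon n$. This event has probability at least $\epsilon/2$, so the resulting PMF $\mu$ of $Z$ belongs to $\cM_n(2/\epsilon)$. Both blocks lie in the single period $[s-n,s+n)$. Given $s$ and $Z_2$, the first source has two independent uniform bits at each time in $[0,\lfloor n/2\rfloor)$, and one at each time in $[s,n)$. Thus
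\[
H_\mu(Z_1|Z_2)\ge2\lfloor n/2\rfloor+n-s\ge(3/2-\epsilon)n-1.
\]
Consider any sequence of codes with $\limsup_n\frac1n\log M_1<3/2$, and take $\epsilon$ small enough. Let $w_n\in\Omega_n$ maximize the error probability of the $n$th code under $P^{w_n}$. By \eqref{eq:fano} applied to the set $\{P^w:w\in\Omega_n\}$, this maximum is bounded away from zero for large $n$. This completes the proof of the first property. It also shows that $\liminf_n\vep_n(\cS',\cD)>0$ for $\cS'=\{P^{w_N}:N\ge1\}$.

It remains to show that $(1,3)\in\cR_\cD(\cS')$. Let $T_n$ consist of all values of $Z$ that arise from a sequence in $\Sigma_0^\Z\cup\Sigma_1^\Z$ or from some $P^{w_N}$ with $N\le n^2$. Its $\{1\}$-fibers have size at most $2^n+2^n+2n^4$. Its $\{2\}$-fibers have size at most $2^{3n}$, and $|T_n|$ is at most the product of these two bounds. For $N>n^2$, the event $Z\notin T_n$ requires a switch within $3n/2$ consecutive time units, which has probability at most $3/(2n)$. Hence Lemma~\ref{lem:binning} applies with $R=(1,3)$ and any $0<\gamma\le1$, and (F4) completes the proof. \hfill\IEEEQEDclosed

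\section{Conclusion}\label{sec:conclusion}
We have determined the achievable rate region of the asynchronous SW coding system for any number of encoders, any delays, and any set of stationary sources. For uniformly ergodic sets, the region is given by entropy rates, the strong converse holds, and an explicit universal code approaches the region in polynomial time. A counterexample shows that the entropy-rate expression and universality both fail for general sets. The explicit code is only an asymptotic construction: its constants are very large, and we have not bounded the speed at which its error probability vanishes.

\appendices
\section{Proof of Lemma~\ref{lem:length}}\label{app:length}
Let $\theta$ be the shift, and let $f$ be a function of finitely many coordinates. We first show that, for a uniformly ergodic $\cS$,
\begin{equation}\label{eq:uet}
v_t(P)=E_P\Big|\frac1t\sum_{u=0}^{t-1}f\circ\theta^u-E_Pf\Big|\to0\quad\text{uniformly on }\clS.
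\end{equation}
Each $v_t$ is continuous, and $v_t\to0$ pointwise by the ergodic theorem. By stationarity, $tv_t$ is subadditive in $t$, so $v_{2^r}$ is nonincreasing in $r$. By Dini's theorem, $v_{2^r}\to0$ uniformly on the compact set $\clS$. Subadditivity also gives $v_t\le v_{2^r}+2^{r+1}\|f\|_\infty/t$, and \eqref{eq:uet} follows.

We define $\ell$ by a standard mixture. A \emph{model} consists of a block length $j\ge1$, a phase $e\in[0,j)$, and a positive rational conditional PMF $\omega$ on $(\cX^B)^j$ given $(\cX^C)^j$. It defines a conditional PMF on strings of length $t$ by using $\omega$ on each block $[e+pj,e+(p+1)j)\subseteq[0,t)$, $p\ge0$, and the uniform PMF on the fewer than $2j$ remaining positions. Enumerate all models effectively, and let $Q_1,Q_2,\dots$ be their conditional PMFs. For strings of length $t$, put
\[
\ell(u|v)=-\log\Big(\frac1t\sum_{s=1}^tQ_s(u|v)\Big).
\]
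The first property is clear.

For each $P'\in\clS$ and each pair $(B,C)$, choose $j$ and $\omega$ such that $f=-\log\omega(X_B^j|X_C^j)$ satisfies
\begin{equation}\label{eq:model}
E_Pf<j\big(\sH_{P'}(B|C)+\beta/2\big)
\end{equation}
at $P=P'$. This is possible because $\frac1jH(X_B^j|X_C^j)\to\sH_{P'}(B|C)$. By continuity, \eqref{eq:model} holds for all pairs $(B,C)$ on a neighborhood of $P'$. Finitely many of these neighborhoods cover $\clS$. Let $\cF$ be the set of the corresponding $P'$, and let $P^\circ$ be one of them whose neighborhood contains $P$.

Only finitely many pairs $(j,\omega)$ are involved. For large $t$, all their phases are therefore among the first $t$ models. The best phase is at least as good as the average over the phases, and $f\ge0$. Hence
\[
\ell(X_B^t|X_C^t)\le\log t+2amj+\frac1j\sum_{u=0}^{t-1}f\circ\theta^u.
\]
By \eqref{eq:uet} and \eqref{eq:model}, the right-hand side is at most $t(\sH_{P^\circ}(B|C)+\beta)$ with probability tending to one, uniformly in $P$. This settles the range $\sqrt k<t\le k$. For $t\le\sqrt k$, the first model alone gives $\ell=O(\sqrt k)$ for all strings, which is at most $\beta k$ for large $k$. \hfill\IEEEQEDclosed

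\section{Proofs of Lemmas~\ref{lem:check} and~\ref{lem:tag}}\label{app:tools}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:check}]
We use concatenation \cite{Forney}. Put $b=\lceil\log N\rceil$, and divide $x$, padded with zeros, into $N'=\lceil N/b\rceil$ blocks of $b$ bits. Color $\{0,1\}^b$ greedily so that distinct words within Hamming distance $2\zeta b$ receive different colors. The number of colors is at most the size of a ball of this radius, which is at most $2^{bh_{\rm b}(2\zeta)}$. The check consists of the colors of the blocks and their syndrome in a Reed-Solomon code over $\mathbb F_{2^b}$ of length $N'$ and redundancy $2\lfloor\zeta N'\rfloor$.

A block with at most $\zeta b$ errors is recovered from its color. At most $\zeta^2N/(\zeta b)\le\zeta N'$ blocks have more errors, and Reed-Solomon decoding corrects them. Since $2^b<2N$, all steps take polynomial time.
\end{IEEEproof}

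\begin{IEEEproof}[Proof of Lemma~\ref{lem:tag}]
By \cite[Theorem 1.3]{GUV} with $\alpha=1$, there is a polynomial-time computable map $\Gamma$ with the stated parameters such that
\[
|\{\Gamma(x,g):x\in\cL',\ g\in[D]\}|\ge(1-\epsilon)D|\cL'|
\]
for every set $\cL'$ of at most $\Lambda$ words. Hence at least $(1-2\epsilon)D|\cL'|$ values are taken exactly once on $\cL'\times[D]$. If $\cL'$ is nonempty, some $x\in\cL'$ therefore has at least $(1-2\epsilon)D$ values of $g$ for which $\Gamma(x,g)\ne\Gamma(x',g)$ for all other $x'\in\cL'$.

Starting from $\cL'=\cL$, repeatedly remove the lexicographically first such $x$. This orders $\cL$. Given $g$ and a tag, the rule returns the last word in this order that has this tag, or the zero word if there is none. It returns the true word $x$ unless a later word has the same tag, which happens for at most $2\epsilon D$ values of $g$.
\end{IEEEproof}

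\begin{thebibliography}{99}
\bibitem{SW} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, no. 4, pp. 471--480, 1973.
\bibitem{Willems} F. M. J. Willems, ``Totally asynchronous Slepian-Wolf data compression,'' \emph{IEEE Trans. Inf. Theory}, vol. 34, no. 1, pp. 35--44, 1988.
\bibitem{OO} N. Oki and Y. Oohama, ``Coding for the asynchronous Slepian-Wolf data compression system,'' 1997; result quoted from \cite{MU}.
\bibitem{MU} T. Matsuta and T. Uyematsu, ``Coding theorems for asynchronous Slepian-Wolf coding systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020; arXiv:1906.02929.
\bibitem{Merhav} N. Merhav, ``Universal decoding for asynchronous Slepian-Wolf encoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021; arXiv:2007.12863.
\bibitem{Cover} T. M. Cover, ``A proof of the data compression theorem of Slepian and Wolf for ergodic sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, no. 2, pp. 226--228, 1975.
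\bibitem{MK} S. Miyake and F. Kanaya, ``Coding theorems on correlated general sources,'' \emph{IEICE Trans. Fundamentals}, vol. E78-A, no. 9, pp. 1063--1070, 1995.
\bibitem{Kieffer} J. C. Kieffer, ``Some universal noiseless multiterminal source coding theorems,'' \emph{Inf. Control}, vol. 46, pp. 93--107, 1980.
\bibitem{Uye} T. Uyematsu, ``An algebraic construction of codes for Slepian-Wolf source networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, no. 7, pp. 3082--3088, 2001.
\bibitem{BZ} B. Bauwens and M. Zimand, ``Universal almost optimal compression and Slepian-Wolf coding in probabilistic polynomial time,'' arXiv:1911.04268.
\bibitem{Ahlswede} R. Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol. 44, pp. 159--175, 1978.
\bibitem{Forney} G. D. Forney, Jr., \emph{Concatenated Codes}. MIT Press, 1966.
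\bibitem{Justesen} J. Justesen, ``A class of constructive asymptotically good algebraic codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 18, no. 5, pp. 652--656, 1972.
\bibitem{Cheraghchi} M. Cheraghchi, ``Capacity achieving codes from randomness condensers,'' arXiv:0901.1866.
\bibitem{GUV} V. Guruswami, C. Umans, and S. Vadhan, ``Unbalanced expanders and randomness extractors from Parvaresh-Vardy codes,'' \emph{J. ACM}, vol. 56, no. 4, Art. 20, 2009.
\bibitem{Wit} H. S. Witsenhausen, ``The zero-error side information problem and chromatic numbers,'' \emph{IEEE Trans. Inf. Theory}, vol. 22, no. 5, pp. 592--593, 1976.
\bibitem{Topsoe} F. Tops{\o}e, ``Information theoretical optimization techniques,'' \emph{Kybernetika}, vol. 15, no. 1, pp. 8--27, 1979.
\end{thebibliography}
\end{document}
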